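\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Binom}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Optimal Network Scale-Up Method (NSUM) Estimators\\ under Barrier Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Public health agencies often need the size of a group whose members are rare, hard to contact, or unwilling to identify themselves. The network scale-up method (NSUM) obtains it indirectly \citep{Bernard1991,Killworth1998}. Respondents from the general population report how many people they know in the hard-to-reach group and in probe groups of known size. Comparing these counts, which are called aggregated relational data (ARD), gives an estimate of prevalence. The comparison presumes random mixing, and it becomes biased under barrier effects, that is, when the chance of a link depends on group membership.

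One response to this bias is to collect more data, for instance from the hard-to-reach group itself \citep{Feehan2016}. Another is to keep the survey and choose a less sensitive estimator. \citet{Kunke2023} take the second route. Under a two-group stochastic block model, they approximate the bias and variance of two standard estimators and find that the less popular one often has the smaller error. Neither bias decreases with the sample size, however. Their comparison leaves open whether the bias can be removed, and how well the best possible estimator performs.

We answer both questions for the same model and the same data. The bias can be removed by solving a cubic equation in the sample moments. We then determine the smallest worst-case relative error of any estimator, up to constant factors, jointly in the sample size, the prevalence and the expected probe count. A refinement of the cubic estimator attains this error without knowing the prevalence or the link probabilities. In a regime of rare groups we also find the exact asymptotic constant. Finally, we show that with three blocks no estimator is consistent.

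Section \ref{sec:estimators} defines the estimators and reviews earlier work. Section \ref{sec:framework} sets out the model and the error criterion, and Section \ref{sec:results} states the results. Section \ref{sec:example} works through an example, and Section \ref{sec:discussion} discusses implications and limitations. The proofs are in the appendices.

\section{Standard and corrected NSUM estimators}
\label{sec:estimators}

A population of size $N$ contains a hard-to-reach group $H$ of unknown size $N_H=rN$ and a probe group $K$ of known size $N_K=\kappa N\ge3$. Respondent $i=1,\dots,n$ knows $X_i$ people in $H$ and $Z_i$ people in $K$. The estimators analyzed by \citet{Kunke2023} are a ratio of averages and an average of ratios:
\[
\hat r_{\rm RR}=\kappa\frac{\sum_iX_i}{\sum_iZ_i},\qquad
\hat r_{\rm RA}=\frac\kappa n\sum_i\frac{X_i}{Z_i}.
\]

Our first estimator also uses the overdispersion of the responses. Write $(y)_j=y(y-1)\cdots(y-j+1)$ and $y_+=\max(y,0)$, and put
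\[
U_{X,j}=\frac1n\sum_i(X_i)_j,\qquad U_{Z,j}=\frac{N_K^j}{(N_K)_j}\cdot\frac1n\sum_i(Z_i)_j .
\]
For $Y\in\{X,Z\}$ let
\[
\hat m_Y=U_{Y,1},\qquad \hat V_Y=U_{Y,2}-U_{Y,1}^2,\qquad \hat T_Y=U_{Y,3}-3U_{Y,2}U_{Y,1}+2U_{Y,1}^3,
\]
and let $\hat\tau_Y=\pm(\hat V_Y)_+^{1/2}$. If mixing is assumed to be assortative, we take $\hat\tau_X\ge0\ge\hat\tau_Z$. Otherwise $\hat\tau_Y$ has the sign of $\hat T_Y$, with ties broken arbitrarily. Given an upper bound $\bar r$ on the prevalence, put $\bar w=\sqrt{\bar r/(1-\bar r)}$ and
\begin{equation}\label{eq:est}
\begin{gathered}
\hat G(u)=u\,\hat m_Z+\hat\tau_Z-\kappa(1+u^2)\Big(\frac{\hat m_X}u-\hat\tau_X\Big),\\
\hat w=\sup\{u\in(0,\bar w]:\hat G(u)\le0\},\qquad \hat r_{\rm C}=\frac{\hat w^2}{1+\hat w^2},
\end{gathered}
\end{equation}
where $\sup\emptyset=0$. We call $\hat r_{\rm C}$ the \textbf{corrected estimator}. The function $u\hat G(u)$ is a cubic polynomial. Replacing $\hat\tau_X$ and $\hat\tau_Z$ by zero gives back the RR estimator, capped at $\bar r$.

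When $H$ is very rare, its contribution to $\hat V_Z$ is swamped by noise, and it is better to use only the extreme responses. For $s=\pm1$ and integers $1\le t\le\sqrt{\hat m_Z}$, let
\[
f_{s,t}(z)=\big[s(z-\hat m_Z)-t\sqrt{\hat m_Z}\big]_+^2,\qquad
\hat J_{s,t}=\frac1n\sum_if_{s,t}(Z_i)-F_{s,t}(\hat m_Z)-\frac{B\hat m_Z}{\sqrt n}e^{-t^2/B}.
\]
Here $F_{s,t}(\lambda)$ is the mean of $f_{s,t}$ under $\Bin(N_K,\lambda/N_K)$, and $B$ is a large constant. Let $\tilde\tau_Z=s(\hat J_{s,t})_+^{1/2}$ for a pair $(s,t)$ maximizing $\hat J_{s,t}$, with $\tilde\tau_Z=0$ if $\hat m_Z<1$. The \textbf{thresholded estimator} $\hat r_{\rm T}$ equals $\hat r_{\rm C}$ unless both $\hat w<n^{-1/4}$ and $\hat\tau_Z^2<\hat m_Z$. In that case it is computed from \eqref{eq:est} with $\tilde\tau_Z$ in place of $\hat\tau_Z$.

Several studies bear on the accuracy of NSUM. \citet{Diaz2025} assume known degrees. They prove error bounds for the two standard estimators when contacts are chosen uniformly at random, and a lower bound for adversarial networks. \citet{Laga2023} correct degree ratio bias from ARD alone, assuming that a regression fitted to the probe groups carries over to $H$. \citet{Chen2016} estimate block sizes in a block model but observe the respondents' memberships. \citet{Breza2023} and \citet{Davison2026} recover memberships from ARD under separation conditions, which fail near random mixing. \citet{Ali2026} finds minimax rates for a mean latent proportion in a bivariate Poisson mixture. That target is the analogue of an average of ratios, which differs from $r$ under barrier effects. We know of no earlier matching upper and lower bounds for prevalence in the model of \citet{Kunke2023}.

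Our methods have several sources. Equation \eqref{eq:est} counts the links between $H$ and $K$ from both ends, which is the idea behind the generalized NSUM of \citet{Feehan2016}. Reading overdispersion in ARD as a sign of nonrandom mixing is due to \citet{Zheng2006}, and moment estimators for binomial mixtures appear in \citet{Blischke1962}. The exponents $1/4$ and $1/6$ below are familiar from finite mixtures \citep{Chen1995,Heinrich2018}. The statistics $\hat J_{s,t}$ adapt the thresholded estimators of a sparse norm in \citet{Collier2017}. Our exact constant comes from the detection boundary of \citet{Ingster1997} and \citet{Donoho2004}, which \citet{Arias2015} study for Poisson counts.

\section{A framework for comparing all estimators under barrier effects}
\label{sec:framework}

We use the model of \citet{Kunke2023}. The complement of $H$ is $L$, and $K\subset L$. The link indicators $A_{ij}=A_{ji}$, $i\le j$, are independent Bernoulli variables whose mean is $p_{HH}$, $p_{HL}$ or $p_{LL}$ according to the groups of $i$ and $j$. The responses are $X_i=\sum_{j\in H}A_{ij}$ and $Z_i=\sum_{j\in K}A_{ij}$. Including the diagonal terms $A_{ii}$ implements those authors' convention of replacing $N_H-1$ and $N_K-1$ by $N_H$ and $N_K$. Several disjoint probe groups in $L$ can be used by letting $K$ be their union.

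Respondents form a simple random sample without replacement. An estimator sees only $N$, $N_K$ and the $n$ response pairs. Probabilities refer to both the network and the sample, and we do not assume that different respondents' answers are independent.

The expected responses of members of $H$ and of $L$ are
\[
x_H=N_Hp_{HH},\quad z_H=N_Kp_{HL},\qquad x_L=N_Hp_{HL},\quad z_L=N_Kp_{LL}.
\]
We write $\mu=z_L$ and assume $\mu>0$. This is the number of probe group members that a person outside $H$ expects to know. We consider two classes of models:
\begin{align*}
\Theta_2\ \text{(assortative):}&\quad p_{HL}\le\min(p_{HH},p_{LL}),\quad 0<r\le\bar r,\quad\text{for a fixed }\bar r<1;\\
\Theta_3\ \text{(unrestricted):}&\quad\text{any link probabilities},\quad 0<r\le\bar r,\quad\text{for a fixed }\bar r<1/2.
\end{align*}
The index $k$ in $\Theta_k$ is the number of moments used by the corrected estimator.

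Fix $\delta\in(0,1/3]$. Given $n$, $N$, $N_K$, a value $\mu$, and a multiple $r\le\min(\bar r,1-\kappa)$ of $1/N$, consider the models in $\Theta_k$ with prevalence $r'\in[r/2,r]$ and $z_L\in[\mu,2\mu]$. The \textbf{minimax relative error} $\mathcal R_k(r,\mu)$ is the infimum of those $x$ for which some estimator satisfies $P(|\hat r/r'-1|>x)\le\delta$ in all of these models.

\section{Analytical results on the optimal error}
\label{sec:results}

For $p_{HH}=p_{LL}=ap_{HL}$, \citet{Kunke2023} obtain the first-order relative biases
\[
\frac{(a-1)(2r-1)}{(1-r)a+r}\quad\text{(RR)},\qquad\frac{(a-1)[(a+1)r-1]}a\quad\text{(RA)}.
\]
Neither depends on $n$. Over our classes, the worst-case relative error of both estimators is at least one for every $n$, because every $X_i$ is zero when $p_{HH}=p_{HL}=0$.

To see why \eqref{eq:est} avoids this, let $w=\sqrt{r/(1-r)}$, let $m_X$ and $m_Z$ be the expected responses of a random respondent, and put
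\[
\tau_X=\sqrt{r(1-r)}\,(x_H-x_L),\qquad\tau_Z=\sqrt{r(1-r)}\,(z_H-z_L).
\]
Let $G$ be the function $\hat G$ with all hats removed.

\begin{proposition}\label{prop:root}
In every model in $\Theta_2$ or $\Theta_3$,
\[
G(u)=(u-w)D(u),\qquad D(u)=(1-r)\mu+\frac{\kappa m_X}{uw}+\kappa u\tau_X,
\]
and $D>0$ on $(0,\bar w]$. If $r$, $\kappa$ and the four expected responses are fixed, with $x_H\ne x_L$ and $z_H\ne z_L$, then $\hat r_{\rm C}-r=O_P(n^{-1/2})$.
\end{proposition}

Thus the corrected estimator is root-$n$ consistent at every fixed $a\ne1$ in these classes. The difficult cases are weak barriers, which shift the mean responses while barely changing their dispersion. Our main result measures their cost. Define
\begin{equation}\label{eq:rate}
\eps=\frac1{\sqrt{nr}}+\frac{\psi_k(nr^2)}{\sqrt\mu},\qquad
\psi_k(\nu)=\begin{cases}\nu^{-1/(2k)}&\nu\ge1,\\ \sqrt{\log(e/\nu)}&\nu<1.\end{cases}
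\end{equation}

\begin{theorem}\label{thm:main}
Let $k\in\{2,3\}$. There are positive constants $B,c,C$, depending only on $\delta$ and $\bar r$, with the following properties.
\begin{enumerate}
\item[(a)] For every $n\le N$ and every model in $\Theta_k$ with $\eps\le c$,
\[
P\big(|\hat r_{\rm T}/r-1|>C\eps\big)\le\delta .
\]
If $nr^2\ge1$, the same holds for $\hat r_{\rm C}$.
\item[(b)] If $n\le cN$, $rN\ge1/c$ and $\mu\le cN_K/\sqrt n$, then
\[
c\min(1,\eps)\le\mathcal R_k(r,\mu)\le C\min(1,\eps).
\]
\end{enumerate}
\end{theorem}

Part (a) covers sparse and dense networks and requires no separation between the groups. The conditions in (b) are used only for the lower bound. They ask for a small sampling fraction, a group of more than a bounded number of people, and $p_{LL}\le c/\sqrt n$. Under them, uniformly consistent estimation in relative error is possible if and only if $nr\to\infty$ and $\mu/\psi_k(nr^2)^2\to\infty$.

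For fixed $r$ and $\mu$, the optimal rate is $n^{-1/4}$ under assortativity and $n^{-1/6}$ without it. For rare groups, with $nr^2<1$, the two classes have the same rate. The next result shows that assortativity then improves the constant by a factor of exactly two.

\begin{theorem}\label{thm:sharp}
Let $n\to\infty$ with $r=n^{-\beta+o(1)}$ for a fixed $\beta\in(1/2,1)$. Suppose that $\log n\ll\mu\ll nr\log n$, $n\ll N$ and $\sqrt n\,\mu\ll N_K$, where $x\ll y$ means $x/y\to0$. Then
\[
\mathcal R_k(r,\mu)=(1+o(1))\,\frac{k-1}2\,v_\beta\sqrt{\frac{2\log n}\mu},\qquad
v_\beta=\begin{cases}\sqrt{\beta-1/2}&\beta\le3/4,\\1-\sqrt{1-\beta}&\beta>3/4.\end{cases}
\]
\end{theorem}

For these prevalences, the stated range of $\mu$ is exactly the range in which $\eps\to0$ and the first term of \eqref{eq:rate} is negligible.

One might hope to extend Theorem \ref{thm:main} to a larger range of prevalences in $\Theta_3$, or to models with more blocks. Both extensions are false.

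\begin{proposition}\label{prop:limits}
Fix $\mu$ and $\kappa<1/2$, and let $n\to\infty$ with $n/N\to0$, along values of $N$ for which the group sizes below are integers.
\begin{enumerate}
\item[(a)] If $\bar r=1/2$ is allowed in $\Theta_3$, then $\liminf n^{1/8}\,\mathcal R_3(1/2,\mu)>0$.
\item[(b)] Let $a>1$ and $r\le1/4$. There are an assortative two-block model with prevalence $r$ and a three-block model with prevalence $r/a$ whose data distributions have total variation distance tending to zero. In the latter model, $H$ is one block, and no between-block probability exceeds any within-block probability.
\end{enumerate}
\end{proposition}

\section{A numerical example}
\label{sec:example}

Take a large population with $r=\kappa=0.1$, $Np_{HL}=50$ and $p_{HH}=p_{LL}=4p_{HL}$. Then $x_H=z_L=20$ and $x_L=z_H=5$, so that $m_X=6.5$, $m_Z=18.5$ and $\tau_X=-\tau_Z=4.5$. The RR estimator converges to about $0.035$, and the first-order expectation of the RA estimator is $0.0625$. The RA estimator has the smaller bias, as \citet{Kunke2023} predict, but both are well below $0.1$. The root of $G$ is $1/3$, which corresponds exactly to $r=0.1$.

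For a weak barrier, take $r=0.1$, $p_{HH}=p_{HL}$, $m_Z=20$ and $z_H=18$. A randomly mixing population with prevalence $0.09$ and $\mu=20$ has the same mean responses. The variance of $Z$ is about $20.44$ in the first population and $20$ in the second. With 500 respondents, the standard error of $\hat V_Z$ is about $20\sqrt{2/500}\approx1.3$, roughly three times this difference. Pairs of this kind give the second term in \eqref{eq:rate}.

\section{Discussion}
\label{sec:discussion}

In the two-group model, the usual ARD contain enough information to remove the bias due to barrier effects, and \eqref{eq:rate} gives the accuracy that can be guaranteed. The formula also bears on survey design. When $nr^2\ge1$ and the second term dominates, doubling $\mu$ has the same effect on $\eps$ as multiplying $n$ by four under assortativity, or by eight without it.

The lower bounds concern the data used by the standard estimators. If respondents also report whether they belong to $K$, then those who do provide direct estimates of $x_L$ and $\mu$. The identity $(1-r)\mu=m_Z-\kappa x_L$ then expresses $r$ through first moments alone, so this question may be worth asking.

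Our estimators attribute all overdispersion to the difference between $H$ and $L$. Real networks have other sources of overdispersion, notably variation in degree, and we have not tested the estimators on survey data. Proposition \ref{prop:limits}(b) shows that every method needs some assumption about these sources, since a poorly connected part of $L$ can imitate $H$. We have not optimized the constants in Theorem \ref{thm:main}, and the exact constant outside the regime of Theorem \ref{thm:sharp} remains open.

\appendix
\appendixpage

Section \ref{app:dep} controls the dependence between respondents. Section \ref{app:eq} derives the estimating equation and shows that its root is stable. Sections \ref{app:C} and \ref{app:T} prove Theorem \ref{thm:main}(a). Section \ref{app:lower} proves Theorem \ref{thm:main}(b) and Proposition \ref{prop:limits}, and Section \ref{app:sharp} proves Theorem \ref{thm:sharp}.

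Throughout, $x\lesssim y$ means $x\le Cy$ for a constant depending only on $\delta$ and $\bar r$, and $x\asymp y$ means $x\lesssim y\lesssim x$. In particular, $w\asymp\sqrt r$ and $\mu\lesssim m_Z$. The constant $c$ in the condition $\eps\le c$ is chosen last. We abbreviate
\[
\eta=(nr)^{-1/2},\qquad\nu=nr^2,\qquad\psi=\psi_k(\nu),\qquad\sigma_Y=|\tau_Y|.
\]
If $\eps\le1$, then $nr\ge\max(1,\nu)$, and it follows that
\begin{equation}\label{eq:elem}
\eta\le\eps,\qquad\max(\eta,n^{-1/4})\le\psi\le\eps\sqrt\mu,\qquad\eta\le(nr)^{-1/k}\le\psi^2 .
\end{equation}

\section{Relating the network survey to independent sampling}
\label{app:dep}

Let $g$ denote a respondent's group. For a function $f(g,X,Z)$, write $P_nf$ for its sample mean and $Pf$ for its expectation for one random respondent.

\begin{lemma}\label{lem:dep}
(a) For every $n\le N$, $\Var(P_nf)\le2\Var(f)/n$.

(b) Consider a model with at most three blocks, in which $H$ is one block and $K$ lies within another. Let all link probabilities be at most $p_*\le1/2$. Let $Q$ be the law obtained by choosing the block of a random person and then drawing $X$ and $Z$ as independent Poisson variables with that block's expected responses. The law of the data is within total variation distance $14n/N+\sqrt{2n}\,p_*$ of $Q^{\otimes n}$.
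\end{lemma}

\begin{proof}
(a) Condition on the sample. Take the Hoeffding decomposition of each $f_i=f(g_i,X_i,Z_i)$ into orthogonal terms indexed by sets of links. A link affects at most two respondents, so each nonempty set contributes to at most two of the $f_i$. The conditional variance of $\sum_if_i$ is therefore at most twice the sum of the conditional variances, and its expectation is at most $2nE\Var(f\mid g)$. The conditional mean is a sum over a sample without replacement, so its variance is at most $n\Var E(f\mid g)$. Adding the two bounds proves (a).

(b) Condition on a sample with $n_H$ members of $H$ and $n_K$ members of $K$. Index the responses by $a$, omitting those that are identically zero. Response $a$ is a sum of $M_a\in\{N_H,N_K\}$ independent, identically distributed link indicators. Let $\xi_\ell$ be the standardized indicator of link $\ell$. The coefficients of $t^j$ in $\prod_{\ell\in a}(1+t\xi_\ell)$, for $0\le j\le M_a$, are functions of response $a$. They form an orthogonal basis for its binomial law, with squared norms $\binom{M_a}j$.

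Each link enters at most two responses, and two responses share at most one link. If $\Gamma$ is the set of pairs of responses that share a link, then
\[
E\prod_a\prod_{\ell\in a}(1+t_a\xi_\ell)=\prod_{\{a,b\}\in\Gamma}(1+t_at_b)=:\sum_jc_j\prod_at_a^{j_a}.
\]
Let $\chi^2$ be the chi-square divergence of the joint law of the responses from the product of its marginals. Parseval's identity and $\binom Mj\ge(M/e)^j/j!$ give
\[
1+\chi^2=\sum_jc_j^2\prod_a\binom{M_a}{j_a}^{-1}\le\sum_jc_j^2\prod_aj_a!\,(e/M_a)^{j_a}.
\]
The last sum increases if each factor $1+t_at_b$ is replaced by $\exp(t_at_b)$. It then equals $E|\exp(\zeta^\top\Omega\zeta/2)|^2$, where $\zeta$ is a standard complex Gaussian vector, and $\Omega_{ab}=e/\sqrt{M_aM_b}$ on $\Gamma$ and is zero elsewhere. Shared links join two respondents in $H\cup K$, so
\[
\operatorname{tr}\Omega^2\le\omega^2,\qquad\omega=e\,(n_H/N_H+n_K/N_K).
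\]
If $\omega\le1/2$, diagonalizing $\Omega$ shows that the Gaussian expectation is $\det(I-\Omega^2)^{-1/2}\le(1-\omega^2)^{-1/2}\le1+\omega^2$. Hence the total variation distance is at most $2\omega$, a bound that is trivial for $\omega>1/2$. Its mean over samples is $4en/N$.

For an urn with $J$ types, the laws of $n$ draws with and without replacement are within total variation distance $Jn/N$ \citep{Diaconis1980}. Making the block labels independent thus costs $3n/N$. Finally, the Kullback--Leibler divergence of $\Bin(M,p)$ from $\Poi(Mp)$ is at most $p^2/(1-p)$ \citep[Theorem 1]{KHJ2005}. By Pinsker's inequality, replacing the $2n$ binomials by Poisson variables costs $\sqrt{2n}\,p_*$.
\end{proof}

\section{Derivations for the estimating equation}
\label{app:eq}

The definitions give
\begin{equation}\label{eq:recip}
z_H=m_Z+\tau_Z/w,\qquad x_L=m_X-w\tau_X,\qquad rz_H=\kappa x_L .
\end{equation}
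Since $(1+w^2)/w=w/r$, we have $G(w)=w(z_H-\kappa x_L/r)=0$. Subtracting,
\[
G(u)=(u-w)\Big[m_Z-\kappa m_X+\frac{\kappa m_X}{uw}+\kappa(u+w)\tau_X\Big].
\]
The bracket equals $D(u)$, because $m_Z-\kappa(m_X-w\tau_X)=m_Z-rz_H=(1-r)\mu$.

In $\Theta_2$ we have $\tau_X\ge0$. In $\Theta_3$ we have $uw\le\bar w^2<1$, and $x_H=m_X+\tau_X/w\ge0$ gives $\tau_X\ge-wm_X$. Therefore
\begin{equation}\label{eq:Dsharp}
D(u)\ge(1-r)\mu+\big[1-(k-2)u^2w^2\big]\frac{\kappa m_X}{uw}.
\end{equation}
As $m_Z=(1-r)\mu+\kappa x_L\lesssim\mu+\kappa m_X$, it follows that
\begin{equation}\label{eq:D}
D(u)\gtrsim D_0(u):=m_Z+\frac{\kappa m_X}{uw}\qquad(0<u\le\bar w).
\end{equation}
This proves the first assertion of Proposition \ref{prop:root}.

We measure errors on the scale $S=wm_Z+\kappa m_X/w$. Note that $\sigma_X\le\sqrt r(x_H+x_L)\lesssim m_X/\sqrt r$, and likewise $\sigma_Z\le\sqrt r(z_H+\mu)\lesssim m_Z/\sqrt r$. Together with \eqref{eq:recip} and the inequality of arithmetic and geometric means, this gives
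\begin{equation}\label{eq:S}
\sqrt r(\mu+z_H)+\sigma_Z+\kappa\sigma_X+\kappa m_X+\sqrt{\kappa\mu m_X}\lesssim S .
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\alpha\ge0$ be sufficiently small and let $\zeta\ge0$. Suppose that the four numbers used in \eqref{eq:est} satisfy
\begin{gather}
|\hat m_Z-m_Z|\le\alpha m_Z,\qquad\frac\kappa w|\hat m_X-m_X|+\kappa|\hat\tau_X-\tau_X|\le\alpha S,\label{eq:h1}\\
|\hat\tau_Z-\tau_Z|\le\alpha S+\zeta m_Z.\label{eq:h2}
\end{gather}
Then $|\hat w-w|\lesssim\alpha w+\zeta$.
\end{lemma}

\begin{proof}
For $w/2\le u\le\bar w$ we have $S\le2uD_0(u)$, so $|\hat G(u)-G(u)|\lesssim(\alpha u+\zeta)D_0(u)$. By \eqref{eq:D}, $\hat G(u)$ has the strict sign of $u-w$ whenever $u$ is in this range and $|u-w|>d:=C(\alpha w+\zeta)$. Thus $\hat w\le w+d$. If $d<w/2$, then also $\hat w\ge w-d$. Otherwise $\hat w\ge0\ge w-2d$.
\end{proof}

\section{Bounding the error of the corrected estimator}
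\label{app:C}

\begin{lemma}\label{lem:mom}
Suppose that $\eps\le c$. With probability at least $1-\delta/2$, for both $Y=X$ and $Y=Z$,
\[
|\hat m_Y-m_Y|\lesssim n^{-1/2}(\sigma_Y+\sqrt{m_Y}),\qquad|\hat\tau_Y-\tau_Y|\lesssim\eta\sigma_Y+b_Y,
\]
where
\[
b_Y=\sqrt r\,\psi^2+(\sqrt r\,\psi+n^{-1/4})\sqrt{m_Y}+\eta m_Y\mathbf 1\{Y=X\}.
\]
\end{lemma}

\begin{proof}
We drop the subscript $Y$. Let $\Lambda=E(Y\mid g)$, and let $\Delta$ be its value on $H$ minus its value on $L$. Then $\sigma\asymp\sqrt r|\Delta|$ and $E|\Lambda-m|^j\le2r|\Delta|^j$ for $j\ge1$. The variance of $\Lambda$ is $\sigma^2$, and its third central moment is $T=(1-2r)\tau^3/\sqrt{r(1-r)}$.

Given $g$, the response is a sum of $M$ independent Bernoulli variables $I_l$, where $M=N_K\ge3$ or $M=N_H\ge nr\ge3$. For $j\le3$, let $q_j$ be the average of $\prod_l(MI_l-m)$ over all sets of $j$ distinct indices. Then $E(q_j\mid g)=(\Lambda-m)^j$. Writing $MI_l-m=(MI_l-\Lambda)+(\Lambda-m)$ and using orthogonality,
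\[
E(q_j^2\mid g)\le\sum_{l=0}^j\binom jl^2(\Lambda-m)^{2(j-l)}\frac{(M\Lambda)^l}{\binom Ml}\lesssim(\Lambda-m)^{2j}+\Lambda^j .
\]
Thus $Eq_j^2\lesssim r\Delta^{2j}+m^j+r|\Delta|^j$. Also $Eq_1^2\le\sigma^2+m$. Put $a_j=P_nq_j$. By Lemma \ref{lem:dep}(a) and Chebyshev's inequality, with probability at least $1-\delta/4$,
\begin{align*}
|a_1|&\lesssim n^{-1/2}(\sigma+\sqrt m),\\
|a_2-\sigma^2|&\lesssim\eta\sigma^2+n^{-1/2}(m+\sigma),\\
\sqrt r\,|a_3-T|&\lesssim\eta\sigma^3+(r/n)^{1/2}m^{3/2}+r^{1/4}n^{-1/2}\sigma^{3/2}.
\end{align*}
The first line is the claim for $\hat m$. By \eqref{eq:elem}, $n^{-1/2}\le b$ and $n^{-1/2}m\le b^2$. For $k=3$ we also have $r^{1/4}n^{-1/2}=[\sqrt r(nr)^{-1/3}]^{3/2}\le b^{3/2}$. Moreover, $(r/n)^{1/2}m^{3/2}\le b^3$ in that case, because $(r/n)^{1/6}=\sqrt r\,\nu^{-1/6}\le\sqrt r\,\psi+n^{-1/4}$. Hence $V^*=a_2-a_1^2$ and $T^*=a_3-3a_1a_2+2a_1^3$ satisfy
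\begin{equation}\label{eq:VT}
\begin{aligned}
|V^*-\sigma^2|&\lesssim(\eta\sigma+b)(\sigma+b),\\
\sqrt r\,|T^*-T|&\lesssim(\eta\sigma+b)(\sigma+b)^2\qquad\text{if }k=3.
\end{aligned}
\end{equation}

We have $q_j=\sum_l\binom jl(-m)^{j-l}M^l(Y)_l/(M)_l$, and $m$ cancels from $V^*$ and $T^*$. For $Y=Z$ they are therefore equal to $\hat V$ and $\hat T$. For $Y=X$, with $h=1/N_H\le\eta^2$, direct expansion gives
\[
\hat V=(1-h)V^*-h\hat m^2,\qquad\hat T=(1-h)(1-2h)T^*-6h(1-h)\hat mV^*+2h^2\hat m^3 .
\]
Since $\eta\hat m\lesssim b$, the bounds \eqref{eq:VT} hold for $\hat V$ and $\hat T$ in this case too.

Suppose that $\sigma\ge C'b$ for a large constant $C'$. Then $\big||\hat\tau|-\sigma\big|\le|\hat V-\sigma^2|/\sigma\lesssim\eta\sigma+b$. The sign of $\hat\tau$ is correct by assumption when $k=2$. When $k=3$ it is correct by \eqref{eq:VT}, because $\sqrt r|T|\gtrsim\sigma^3$ and $\eta$ is small. If instead $\sigma<C'b$, then $|\hat\tau|+\sigma\lesssim b$.
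\end{proof}

On the event of Lemma \ref{lem:mom}, inequalities \eqref{eq:elem} and \eqref{eq:S} give
\begin{equation}\label{eq:plug}
\begin{aligned}
|\hat m_Z-m_Z|&\lesssim\eta(m_Z+\sqrt{m_Z})\lesssim\eps m_Z,\\
\kappa|\hat m_X-m_X|/w&\lesssim\kappa\eta(\sigma_X+\sqrt{m_X})\lesssim\eps S,\\
\kappa b_X&\lesssim\eps^2\sqrt r\,\mu+\eps\sqrt{\kappa\mu m_X}+\eps\kappa m_X\lesssim\eps S,\\
b_Z&\lesssim\eps S+n^{-1/4}\mu^{-1/2}m_Z .
\end{aligned}
\end{equation}
So \eqref{eq:h1} and \eqref{eq:h2} hold with $\alpha\asymp\eps$ and $\zeta\asymp n^{-1/4}\mu^{-1/2}$. If $\nu\ge1$, then $n^{-1/4}\le w\psi$ and $\zeta\lesssim\eps w$. If $\nu<1$, then $\mu^{-1/2}\le\eps$. In both cases Lemma \ref{lem:stable} yields
\begin{equation}\label{eq:wC}
|\hat w-w|\lesssim\eps\max(w,n^{-1/4}).
\end{equation}
When $\nu\ge1$ the maximum is $w$. A relative error of order $\eps$ in $w$ gives one of the same order in $r$, which proves Theorem \ref{thm:main}(a) for $\hat r_{\rm C}$.

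At the fixed parameter values of Proposition \ref{prop:root}, the proof of Lemma \ref{lem:mom} shows that $\hat m$, $\hat V$ and $\hat T$ have errors $O_P(n^{-1/2})$. Here $\sigma>0$, and $T\ne0$ when $k=3$, so $\hat\tau$ also has error $O_P(n^{-1/2})$. Lemma \ref{lem:stable} completes the proof of that proposition.

\section{Bounding the error of the thresholded estimator}
\label{app:T}

In this section $m,\hat m,\tau,\sigma$ refer to $Z$, and $\Delta=z_H-\mu$. If $\nu\le16$ and $\eps\le c$, then $\psi\ge1/2$, $\mu\ge1/(4\eps^2)$ and $r=\nu\eta^2\le16\eps^2$. Since $n^{-1/4}=\eta\nu^{1/4}$ and $\sqrt\nu\,\psi^2$ is bounded, we also have
\begin{equation}\label{eq:rare}
\sqrt r\,\psi^2+\sqrt r\,\psi+n^{-1/4}\lesssim\eta .
\end{equation}

\begin{lemma}\label{lem:thr}
Let $B$ be a sufficiently large constant. If $\nu\le16$, $\sigma^2\le2m$ and $\eps\le c$, then with probability at least $1-\delta/2$,
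\[
|\tilde\tau_Z-\tau|\lesssim\eta\sigma+\psi\sqrt{r\mu}.
\]
\end{lemma}

\begin{proof}
We have $|m-\mu|=r|\Delta|\lesssim\eps\sqrt m$. With probability at least $1-\delta/6$, also $|\hat m-m|\lesssim\sqrt{\mu/n}$. Both $m$ and $\hat m$ then lie in $I=[\mu-\sqrt\mu/8,\mu+\sqrt\mu/8]\cap[0,N_K]$. Write $f=f_{s,t}$, $F=F_{s,t}$ and $y=\hat m+st\sqrt{\hat m}$, so that $f(z)=[s(z-y)]_+^2$. As $\mu$ is large, $t\le2\sqrt\mu$ and
\[
t\sqrt\mu/2+1\le s(y-\lambda)\le2t\sqrt\mu\qquad(\lambda\in I).
\]
For $W\sim\Bin(N_K,\lambda/N_K)$ with $\lambda\in I$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
P(|W-\lambda|\ge x\sqrt\mu)\le2\exp\Big(-\frac{x^2}{4+x/\sqrt\mu}\Big)\le2e^{-xt/10}\qquad(x\ge t/2).
\end{equation}
The derivative $F'$ is the mean first difference of $f$ under a binomial with one fewer trial. Similarly, $F''$ is $1-1/N_K$ times a mean second difference. Hence $sF'\ge0$ and $0\le F''\le2$ everywhere, and for $\lambda\in I$,
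\begin{equation}\label{eq:Fprime}
|F'(\lambda)|\le2E[s(W-y)+1]_+\lesssim\sqrt\mu\,e^{-t^2/20}.
\end{equation}

{\em Sampling error.} The point $y$ is random, so we need a bound that is uniform in $y$. For $\gamma\in\{H,L\}$ let
\[
R_\gamma(x)=(P_n-P)\big(\mathbf 1\{g=\gamma\}[s(Z-\mu)-x]_+\big).
\]
Since $f(z)=2\int_{s(y-\mu)}^\infty[s(z-\mu)-x]_+\,dx$,
\[
|(P_n-P)f|\le2\int_{t\sqrt\mu/2}^\infty|R_L(x)|\,dx+2\int_0^\infty|R_H(x)|\,dx .
\]
By Lemma \ref{lem:dep}(a) and \eqref{eq:bern}, the first integral has mean $\lesssim\mu n^{-1/2}e^{-t^2/40}$. For the second, note that any $V\ge0$ satisfies $\|(V-x)_+\|_2\le\min(\|V\|_6,\|V\|_6^3/x^2)$, whose integral over $x>0$ is $2\|V\|_6^2$. Given $g=H$, we have $\|Z-\mu\|_6\lesssim|\Delta|+\sqrt{z_H}+1\lesssim|\Delta|+\sqrt\mu$. The second integral therefore has mean $\lesssim\sqrt{r/n}(\Delta^2+\mu)\lesssim\eta(\sigma^2+r\mu)$.

Put $J_{s,t}=(1-r)F(\mu)+rF(z_H)-F(m)$. Apply Markov's inequality and a union bound over $s$ and $t$, and use \eqref{eq:Fprime} to compare $F(\hat m)$ with $F(m)$. Outside a further event of probability $\delta/3$, all pairs $(s,t)$ satisfy
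\[
|P_nf-F(\hat m)-J_{s,t}|\lesssim\mu n^{-1/2}e^{-t^2/80}+\eta(\sigma^2+r\mu).
\]
For large $B$ the penalty in $\hat J_{s,t}$ dominates the first term, so
\begin{equation}\label{eq:Jhat}
-\frac{2B\hat m}{\sqrt n}e^{-t^2/B}-C\eta(\sigma^2+r\mu)\le\hat J_{s,t}-J_{s,t}\le C\eta(\sigma^2+r\mu).
\end{equation}

{\em Population values.} Since $F''\le2$, we always have $J_{s,t}\le\sigma^2$. If $s\Delta<0$, then $F(z_H)\le F(\mu)$, so
\[
J_{s,t}\le F(\mu)-F(m)\lesssim\sqrt\mu\,r|\Delta|\lesssim\sqrt{r\mu}\,\sigma .
\]
If $s\Delta\ge0$, Jensen's inequality gives $F(z_H)\ge f(z_H)\ge\Delta^2-4t\sqrt\mu|\Delta|$. Also $F(m)\le m$, because $f(z)\le(z-m)^2$. By convexity of $F$ and \eqref{eq:Fprime},
\[
J_{s,t}\ge r\big[F(z_H)-F(m)-F'(m)(z_H-m)\big]\ge\sigma^2-Ct\sqrt{r\mu}\,\sigma-Cr\mu .
\]

{\em Conclusion.} The value $t=\lceil\sqrt B\psi\rceil$ is admissible, since $\psi\le\eps\sqrt\mu$. Its penalty is at most $B\hat mr\nu^{-1/2}e^{-\psi^2}\lesssim r\mu$. With $b=\psi\sqrt{r\mu}$, the bounds above and \eqref{eq:Jhat} give
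\[
\big|\max_{s,t}\hat J_{s,t}-\sigma^2\big|\lesssim(\eta\sigma+b)(\sigma+b),\qquad
\hat J_{s,t}\lesssim(\eta\sigma+b)(\sigma+b)\quad\text{if }s\Delta<0 .
\]
If $\sigma\ge C'b$ for a large constant $C'$, the maximizing sign is correct and the error is $\lesssim\eta\sigma+b$. Otherwise $|\tilde\tau_Z|+\sigma\lesssim b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) for $\hat r_{\rm T}$]
Work on the event of Lemma \ref{lem:mom}, and also on that of Lemma \ref{lem:thr} if the model satisfies its hypotheses. If $\hat w\ge n^{-1/4}$, then \eqref{eq:wC} forces $w\ge n^{-1/4}/2$, and \eqref{eq:wC} gives the result.

If $\hat w<n^{-1/4}$, then \eqref{eq:wC} forces $w\le2n^{-1/4}$, so $\nu\le16$. By Lemma \ref{lem:mom} and \eqref{eq:rare}, $|\hat\tau_Z-\tau|\lesssim\eta(\sigma+\sqrt m)$. When $\hat\tau_Z^2\ge\hat m$, this implies $\sqrt m\lesssim\sigma$, and so $|\hat\tau_Z-\tau|\lesssim\eta\sigma\lesssim\eps S$. When $\hat\tau_Z^2<\hat m$, it implies $\sigma^2\le2m$, and Lemma \ref{lem:thr} gives $|\tilde\tau_Z-\tau|\lesssim\eps S$. In both cases Lemma \ref{lem:stable} applies with $\alpha\asymp\eps$ and $\zeta=0$.
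\end{proof}

\section{Lower bounds for all estimators}
\label{app:lower}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The quantity $\eps$ varies by a bounded factor over the models defining $\mathcal R_k$. The upper bound follows from part (a) when $\eps$ is small, and from the estimator $\hat r=0$ otherwise.

For the lower bound, let $c_1$ be a small constant and take $c\le c_1$. Since $rN\eta=\sqrt{rN\cdot N/n}$, we have $rN\min(1,\eps)\ge1/c$. We can therefore choose $\gamma$ between $c_1\min(1,\eps)/2$ and $c_1\min(1,\eps)$ so that $r'=r(1-\gamma)$ is a multiple of $1/N$.

We construct two models with prevalences $r$ and $r'$ and with link probabilities at most $2\mu/N_K$. Their Poisson laws $Q,Q'$ from Lemma \ref{lem:dep}(b) will have chi-square divergence $\lesssim c_1^2/n$. By Pinsker's inequality and that lemma, the two data distributions are then within total variation distance $1/4$, provided $c_1$ and $c$ are small. No estimate has relative error below $\gamma/2$ for both prevalences. Any estimator thus has error at least $\gamma/2$ with probability at least $3/8>\delta$ in one of the models, as required.

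Either $\gamma\le2c_1\eta$ or $\gamma\le2c_1\psi/\sqrt\mu$. In the first case, take $p_{HH}=p_{HL}=0$ and $z_L=\mu$ in both models. Only the law of the group label changes, so $\chi^2(Q'\|Q)\le r\gamma^2/(1-r)\lesssim c_1^2/n$.

In the second case, let $m=3\mu/2$ and define $\sigma>0$ by
\begin{equation}\label{eq:match}
rm-\sqrt{r(1-r)}\,\sigma=r'm+(k-2)\sqrt{r'(1-r')}\,\sigma .
\end{equation}
Both models have $m_Z=m$ and $p_{HH}=p_{HL}$. The first has $\tau_Z=-\sigma$, and the second has $\tau_Z=(k-2)\sigma$. These choices determine $z_H=m+\tau_Z/w$ and $z_L=m-w\tau_Z$, where each model uses its own $w$. Since $\sigma\lesssim\gamma\mu\sqrt r$, both models satisfy
\[
|z_H-m|\lesssim\gamma\mu,\qquad|z_L-m|\lesssim r\gamma\mu .
\]
All these means lie in $[\mu,2\mu]$, and for $k=2$ both models are assortative. Under $Q$ and $Q'$, the response $X$ is independent of $Z$ and has mean $rz_H/\kappa$ or $r'z_H'/\kappa$, respectively. By \eqref{eq:match} these means agree, so only the laws of $Z$ matter.

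Let $\Lambda,\Lambda'$ be the conditional means of $Z$ in the two models, let $\lambda_0=z_L'$, and put $d_j=E(\Lambda-\lambda_0)^j-E(\Lambda'-\lambda_0)^j$. Then $d_j=0$ for $j<k$, and $|d_j|\le4r(C\gamma\mu)^j$. The likelihood ratios of $\Poi(\lambda_1)$ and $\Poi(\lambda_2)$ with respect to $\Poi(\lambda_0)$ have inner product $\exp[(\lambda_1-\lambda_0)(\lambda_2-\lambda_0)/\lambda_0]$. The law of $Z$ under $Q'$ dominates $(1-r')\Poi(\lambda_0)$. Expanding the exponential,
\begin{equation}\label{eq:chi}
\chi^2(Q\|Q')\le\frac1{1-r'}\sum_{j\ge k}\frac{d_j^2}{j!\,\lambda_0^j}.
\end{equation}
The definition of $\psi$ gives $\sum_{j\ge k}\psi^{2j}/j!\le e/\nu$, both for $\nu\ge1$ and for $\nu<1$. Hence
\[
n\chi^2(Q\|Q')\lesssim\nu\sum_{j\ge k}\frac{(Cc_1^2\psi^2)^j}{j!}\lesssim c_1^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
(a) Use the second construction above with $k=3$ and $r=1/2$, allowing constants to depend on $\mu$. The third central moments of $\Lambda$ and $\Lambda'$ are $0$ and $\gamma\sigma^3/\sqrt{r'(1-r')}$. Thus $d_3=O(\gamma^4)$, and \eqref{eq:chi} is $O(\gamma^8)$. Take $\gamma$ to be a small multiple of $n^{-1/8}$, rounded so that $r'N$ is an integer.

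(b) Let $p=\mu/N_K$. The first model has prevalence $r$, with $p_{LL}=p$ and $p_{HH}=p_{HL}=p/a$. The second has prevalence $r/a$ and a further block $L'\subset L\setminus K$ of size $rN$. Its link probability is $p/a$ between $L'$ and $L\setminus L'$, and $p$ for all other pairs. In both models $X$ has mean $rNp/a$ in every block, while $Z$ has mean $\mu/a$ for a fraction $r$ of the population and mean $\mu$ for the rest. The two laws $Q$ coincide, and Lemma \ref{lem:dep}(b) gives the claim.
\end{proof}

\section{Deriving the exact constant for rare groups}
\label{app:sharp}

We prove Theorem \ref{thm:sharp}. Write $\ell=\sqrt{2\log n}$. The assumptions imply that $\nu\to0$, that $\eps$ has the order of $\ell/\sqrt\mu\to0$, and that $\eta=o(\eps)$.

{\em Lower bound.} Fix $0<v<v_\beta$, and let $r_0$ be a multiple of $1/N$ nearest to $3r/4$. Consider the models with $p_{HH}=p_{HL}$, $z_L=\mu$, $z_H=\mu(1+\gamma)$ and prevalence $r_\gamma=r_0/(1+\gamma)$, where $\gamma=0$ or $\gamma=\pm(v+o(1))\ell/\sqrt\mu$. The $o(1)$ term allows $r_\gamma N$ to be an integer, because $1/(rN)\le\eta^2$. Under the Poisson laws, $X$ is independent of $Z$ and its law does not depend on $\gamma$.

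As in \citet{Cai2012}, we use the Hellinger distance. Let $R$ be the likelihood ratio of $\Poi(\mu(1+\gamma))$ to $\Poi(\mu)$, and let $q=\min(2,1/v_\beta)\in(1,2]$. For $x\ge-1$ we have $(\sqrt{1+x}-1)^2\le\min(x^2,|x|)\le|x|^q$. Apply this with $x=r_\gamma(R-1)$. Then $n$ times the squared Hellinger distance to the model with $\gamma=0$ is at most
\[
nr^q(1+ER^q)=nr^q\big(1+e^{\mu[(1+\gamma)^q-1-q\gamma]}\big)=n^{1-q\beta+q(q-1)v^2+o(1)}.
\]
The expression $1-q\beta+q(q-1)v^2$ vanishes at $v=v_\beta$, so this bound tends to zero. By Lemma \ref{lem:dep}(b), the three data distributions merge in total variation. For $k=2$ we compare the zero and negative values of $\gamma$, and for $k=3$ the positive and negative values. The prevalences differ by a relative amount $(k-1)(v+o(1))\ell/\sqrt\mu$, and the minimax error is asymptotically at least half of this. Now let $v\uparrow v_\beta$.

{\em Upper bound.} Write $\mu_0$ for the value of $\mu$ defining the class. Take any sequence of models in the class, and now let $r$ and $\mu\in[\mu_0,2\mu_0]$ denote their true parameters. Using \eqref{eq:rare} and $\mu\ge1$ in the derivation of \eqref{eq:plug} shows that \eqref{eq:h1} holds with $\alpha=O_P(\eps^2+\eta)=o_P(\eps)$. It remains to replace $\hat\tau_Z$ in \eqref{eq:est} by a sharper estimate $\check\tau$.

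Let $\Delta=z_H-\mu$. With probability tending to one, the sample meets both groups, and its members of $H$ are a minority. By Bernstein's inequality, we may also assume that every $Z_i$ is within $2\ell\sqrt{\mu+|\Delta|}$ of its group mean. Fix a large constant $C_1$.

Suppose first that the range of the $Z_i$ exceeds $C_1\ell\sqrt{\mu_0}$. Then $|\Delta|\ge20\ell\sqrt\mu$, and splitting the sample at the midrange recovers the groups. Define $\check\tau$ by substituting the sample proportion and the two sample means into the definition of $\tau_Z$. By Lemma \ref{lem:dep}(a) and \eqref{eq:S}, its error is $O_P(\eta\sigma_Z+\eta\sqrt{r(z_H+\mu)})=o_P(\eps S)$. Lemma \ref{lem:stable} gives relative error $o_P(\eps)$ in this case.

Otherwise $\Delta=v_0\ell\sqrt\mu$ with $|v_0|\le2C_1$, and $\hat m_Z-\mu=O_P(\sqrt{\mu/n})=o_P(1)$. Fix a small $\xi>0$, and let $v$ range over the finite grid $v_\beta+\xi,v_\beta+2\xi,\dots$ up to $2C_1$. Put $t=2v$ if $v\le1/2$, and $t=\max(1,v)$ otherwise. In both cases $v>v_\beta$ implies
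\[
e_v:=1-\beta-(t-v)^2>\max\{0,(1-t^2)/2\}.
\]
Choose $\theta_v<e_v$ larger than both this maximum and $e_v-\xi^2$. For $s=\pm1$ put $y=\lfloor\hat m_Z+st\ell\sqrt{\hat m_Z}\rfloor$. Let $\pi(\lambda)$ be the probability of $\{z:s(z-y)\ge0\}$ under $\Bin(N_K,\lambda/N_K)$. We say that $(s,v)$ passes if
\[
E_{s,v}:=\#\{i:s(Z_i-y)\ge0\}-n\pi(\hat m_Z)>n^{\theta_v}.
\]

With probability tending to one, $y$ takes one of three deterministic values, so we may treat it as fixed. Kolmogorov's exponential bounds \citep[Section 5.2]{Stout1974} imply that a standardized binomial variable exceeds $x$ with probability $\exp[-(1+o(1))x^2/2]$ when $x\to\infty$ and $x$ is of smaller order than the standard deviation of the binomial. The same holds in the lower tail. Hence
\[
\pi(\mu)=n^{-t^2+o(1)},\qquad\pi(z_H)=n^{-(t-sv_0)_+^2+o(1)}.
\]
The Cauchy--Schwarz inequality gives $|\pi'(\lambda)|\lesssim\sqrt{\pi(\lambda)/\mu}$ near $\mu$, so $\sqrt{\pi(\hat m_Z)}-\sqrt{\pi(\mu)}=O_P(n^{-1/2})$. Also $nr\pi(\mu)\le\sqrt{n\pi(\mu)}$, since $\nu\le1$. Lemma \ref{lem:dep}(a) now yields
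\[
E_{s,v}=nr\pi(z_H)+O_P\big(1+\sqrt{n\pi(\mu)}+\sqrt{nr\pi(z_H)}\big).
\]
With probability tending to one, therefore, every pair with $sv_0\ge v$ passes and every pair with $sv_0\le v-\xi$ fails.

If some pair passes, let $\check v=sv$ for a passing pair with the largest $v$. Then $|\check v-v_0|\le\xi$. If none passes, then $|v_0|<v_\beta+\xi$. In that case let $\check v=0$ for $k=3$, and let $\check v=-v_\beta/2$ for $k=2$, where $v_0\le0$. In all cases $|\check v-v_0|\le x:=(k-1)v_\beta/2+\xi$.

Put $\check\tau=\check v\ell\sqrt{\hat r_{\rm T}\hat m_Z}$, with $\hat r_{\rm T}$ tuned to $\delta/2$. By Theorem \ref{thm:main}(a), with probability at least $1-\delta/2-o(1)$,
\[
|\check\tau-\tau_Z|\le(x+o(1))\,\ell\sqrt{r\mu}.
\]
By Lemma \ref{lem:stable}, the resulting value $\check w$ in \eqref{eq:est} is $w(1+o(1))$. It is an interior point of $(0,\bar w]$ and hence a root of the estimated function. Consequently,
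\[
|\check w-w|\,D(\check w)=|G(\check w)|\le(x+o(1))\,\ell\sqrt{r\mu}+o(\eps)S .
\]
Now $S\lesssim wD(\check w)$ by \eqref{eq:D}, and $D(\check w)\ge(1-o(1))(\mu+z_H)=(2-o(1))\mu$ by \eqref{eq:recip} and \eqref{eq:Dsharp}. Thus $|\check w/w-1|\le(x+o(1))\ell/(2\sqrt\mu)$, and the relative error in $r$ is at most $(x+o(1))\ell/\sqrt{\mu_0}$. The sequence of models and the number $\xi$ were arbitrary, which completes the proof. \qed

\end{document}
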